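# A Bernstein-type convergence proof for upwind schemes for the symmetric Keyfitz–Kranzer system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koley and Risebro gave convergence theorems for three upwind schemes for $u_t+(\phi(|u|)u)_x=0$. Their proofs use compensated compactness, variation bounds for the direction of $u$, and Wagner's transformation. We derive all three theorems from the discrete maximum principle, applied to one quadratic barrier as in the Bernstein–Korovkin proof of the Weierstrass theorem. The only result on conservation laws that we assume is Kružkov's theorem. The argument needs fewer hypotheses. It also shows that, for data in a cone, the coupled scheme converges to the entropy solution in both its semi-discrete and fully discrete forms.

## 1. The theorem

Let $\phi\in C^1([0,\infty))$ satisfy $\phi\ge0$ and $\phi'\ge0$, and put $f(r)=r\phi(r)$. Let $u_0:\mathbb R\to\mathbb R^n$ be a Borel function with $|u_0|\le M$. An *entropy solution* of
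$$u_t+(\phi(|u|)u)_x=0,\qquad u(\cdot,0)=u_0, \tag{1}$$
is a bounded weak solution whose modulus is the Kružkov solution $\rho$ of
$$\rho_t+f(\rho)_x=0,\qquad \rho(\cdot,0)=|u_0|. \tag{2}$$

Put $L=\max_{[0,M]}f'$, so that $0\le\phi\le f'\le L$ on $[0,M]$. Fix $\lambda\ge0$ satisfying the CFL condition
$$\lambda L\le 1 .$$
For $h>0$ let $x_{j+1/2}=(j+\frac12)h$ and $I_j=[x_{j-1/2},x_{j+1/2})$, and write $Dq_j=(q_j-q_{j-1})/h$. If $\lambda>0$, then $D_t$ is the forward difference quotient with time step $k=\lambda h$. If $\lambda=0$, then $D_t=d/dt$ and $k=0$. The piecewise constant extension of a grid function $q$ is denoted by $q_h$.

Let $u_j^0$ be the mean of $u_0$ over $I_j$, and let $r$ solve the scalar upwind scheme
$$D_tr+Df(r)=0,\qquad r_j(0)=|u_j^0|. \tag{3}$$
We consider three schemes for (1), each with $u_j(0)=u_j^0$:

- **(A) Coupled:** $D_tu+D(\phi(|u|)u)=0$.
- **(B) Split, conservative:** $D_tu+D(\phi(r)u)=0$.
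- **(C) Split, nonconservative:** $u=rw$, where $D_tw+\phi(r)Dw=0$. Here $w_j(0)=u_j^0/|u_j^0|$, or $w_j(0)=0$ if $u_j^0=0$.

**Theorem.** *If $\lambda=0$, assume $u_0\in L^1$. In addition, assume:*

- *for* (A), *that $e\cdot u_0\ge\delta|u_0|$ for some unit vector $e$ and some $\delta>0$;*
- *for* (B), *nothing;*
- *for* (C), *that $u_0$ is continuous at almost every point, as it is when $u_0\in BV$.*

*Then, as $h\to0$, $u_h(\cdot,t)$ converges in $L^1_{\rm loc}(\mathbb R)$ to the unique entropy solution of* (1), *uniformly for $t$ in bounded intervals. If $u_0\in L^1$, the same holds in $L^1(\mathbb R)$.*

### Previous results

Existence and uniqueness of entropy solutions are due to Freistühler [5], who used Wagner's transformation [17], and to Panov [13]. Freistühler and Pitman [7] used the splitting behind (B). Risebro and Weber [15] proved convergence of front tracking.

For the schemes above, the best results I know are those of Koley and Risebro [9]. Their paper [10] treats semi-discrete (A) for $n=2$ by the same method.

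| Scheme | Result in [9] | Method in [9] |
|---|---|---|
| (A), $\lambda=0$ | Theorem 3.1: a subsequence converges to a weak solution | compensated compactness, $BV$ bound for the direction |
| (A), $\lambda>0$ | the limit is not shown to solve (1) | compensated compactness |
| (B), $\lambda>0$ | Theorem 4.2: convergence to the entropy solution for $u_0\in BV$ | weak limit, Wagner's transformation |
| (C), $\lambda>0$ | Theorem 4.1: the same | $BV$ bounds, consistency estimate, Wagner's transformation |

Theorem 3.1 of [9] assumes $u_0\in L^1\cap L^\infty$ and the cone condition with $\delta>\sqrt{(n-1)/n}$. It also assumes $f''\neq0$ a.e., a local lower bound on $|u_0|$, and a $BV$ bound on the initial direction. The CFL condition printed in Theorems 4.1 and 4.2 is a misprint for $\lambda\|f'\|_\infty\le1$, which is the condition used in their proofs.

For (B), one can replace Wagner's transformation by the renormalization theorem for one-dimensional transport [14]. That theorem then carries the main difficulty, which is to show that the limit has modulus $\rho$. It does not by itself cover (A), where the limiting velocity is unknown, or (C), which is not conservative.

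### What is new

The theorem contains Theorems 3.1, 4.1 and 4.2 of [9], and one short lemma (Lemma 3) replaces all the methods in the table. We use no variation bound for $u$ or $w$, no renormalization theorem, and no existence theory for (1).

For (A) the conclusion is also stronger. The whole family converges, the limit is the entropy solution, and the fully discrete case left open in [9] is included. Any $\delta>0$ is allowed, and the three further hypotheses listed above are dropped.

The idea is that the discrete primitive of a solution of the conservative upwind scheme solves the nonconservative upwind scheme *exactly*. So the discrete mass coordinate $Y$ solves the same linear scheme as the primitive of $u$ in (A) and (B), and as $w$ in (C). For this scheme $(Y-y)^2+O(ht)$ is a barrier, however rough the velocity is.

The mass coordinate is classical for the continuous problem [17, 5, 2, 14, 8]. The quadratic barrier is the device of Bernstein [1] and Korovkin [11]. In probabilistic terms it is a variance bound. Delarue and Lagoutière [4] analysed the upwind scheme for Lipschitz velocities through such bounds in the space variable.

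### Background facts

We assume Kružkov's theorem [12]. Problem (2) has a unique bounded entropy solution, and the speed of propagation is finite. For integrable data the solution lies in $C([0,\infty);L^1)$, its integral is conserved, and the solution map is an $L^1$ contraction.

We also use the classical convergence of the scalar upwind scheme [3, 16]:
$$u_0\in L^1\quad\Longrightarrow\quad \sup_{t\le T}\|r_h(t)-\rho(t)\|_{1}\to0\quad\text{for every }T. \tag{4}$$
For completeness, the appendix proves (4) and the uniqueness of entropy solutions of (1). That uniqueness plays no part in the convergence proof.

**Until Step 5 of Section 4 we assume $u_0\in L^1$**, and we put $\ell=\|u_0\|_1$.

## 2. The maximum principle

Redefine $\phi$ to equal $\phi(0)$ on $(-\infty,0]$ and $\phi(M)$ on $[M,\infty)$. Lemma 2 will show that this does not change the schemes. Now $0\le\phi\le L$, and $f$ is nondecreasing and $L$-Lipschitz on $\mathbb R$.

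For $\lambda=0$, equations (3) and (A) are then globally Lipschitz ODEs in $\ell^1(\mathbb Z)$. Given $r$, equations (B) and (C) are bounded linear ODEs in $\ell^1$ and $\ell^\infty$ respectively. So all solutions exist for all time.

All grid functions below are bounded on bounded time intervals. For $\lambda=0$ the unknowns are locally Lipschitz in $t$, and differential inequalities are meant for a.e. $t$.

**Lemma 1.** *Let $\mathcal Lq_j=D_tq_j+(a_jq_j-b_jq_{j-1})/h$, where $a_j(t),b_j(t)\in[0,L]$.*

1. *If $\mathcal Lq\le0$ and $q(0)\le0$, then $q\le0$.*
2. *If $q$ is vector valued and $\mathcal Lq=0$, then $\mathcal L|q|\le0$.*

*Proof.* For $\lambda>0$,
$$k\,\mathcal Lq_j(t)=q_j(t+k)-(1-\lambda a_j)q_j(t)-\lambda b_jq_{j-1}(t),$$
with $1-\lambda a_j\ge0$ and $\lambda b_j\ge0$. Part 1 follows by induction, and part 2 from the triangle inequality.

Let $\lambda=0$. In part 1 we have $(q_j^+)'\le (L/h)\,q_{j-1}^+$, and Gronwall's lemma gives $\sup_jq_j^+=0$. In part 2, take the scalar product with $q_j/|q_j|$ where $q_j\ne0$, and note that $|q_j|'=0$ a.e. where $q_j=0$. ∎

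The lemma applies both to $D_tq+D(aq)$ and to $D_tq+aDq$. Since $f(p)-f(q)=c\,(p-q)$ for some $c\in[0,L]$, it also gives
$$D_tp+Df(p)\le D_tq+Df(q),\quad p(0)\le q(0)\quad\Longrightarrow\quad p\le q. \tag{5}$$

From now on $a$ is the velocity of the scheme: $a=\phi(|u|)$ in (A), and $a=\phi(r)$ in (B) and (C). Define $m$ by
$$D_tm+D(am)=0,\qquad m(0)=r(0).$$
In (B) and (C) we simply have $m=r$, and we set $\delta=1$.

**Lemma 2.** *For all three schemes, $|u|\le r\le M$ and $0\le\delta m\le r$.*

*Proof.* Comparison with constants in (5) gives $0\le r\le M$, and Lemma 1 gives $m\ge0$. For (B), apply Lemma 1 to $|u|-r$. For (C), apply it to $|w|-1$.

For (A), part 2 of Lemma 1 says that $D_t|u|+Df(|u|)\le0$, so $|u|\le r$ by (5). The function $q=\delta m-e\cdot u$ solves $D_tq+D(aq)=0$. Averaging the cone condition over a cell gives $q(0)\le0$. Hence $\delta m\le e\cdot u\le r$. ∎

## 3. The key lemma

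Write
$$\mathcal Tz=D_tz+a\,Dz .$$
Let $q$ be a summable solution of $D_tq+D(aq)=0$. Then $\sum_jq_j$ is constant in time. The primitive $Q_j=h\sum_{i\le j}q_i$ satisfies $DQ=q$ and $D_tQ=-aq$, so $\mathcal TQ=0$. Put
$$Y_j=h\sum_{i\le j}m_i,\qquad U_j=h\sum_{i\le j}u_i .$$
Then
$$\mathcal TY=0\ \text{ in all cases},\qquad \mathcal TU=0\ \text{ in (A) and (B)},\qquad \mathcal Tw=0\ \text{ in (C)}.$$

**Lemma 3.** *For each $h$ let $z$ solve $\mathcal Tz=0$, with $z(0)$ bounded uniformly in $h$. Fix $y\in\mathbb R$ and $c\in\mathbb R^n$. Suppose that, for every sequence $h\to0$ and all indices $j=j(h)$,*
$$Y_j(0)\to y\quad\Longrightarrow\quad z_j(0)\to c .$$
*Then, for every sequence $h\to0$, all indices $j=j(h)$ and all bounded times $t_h$,*
$$Y_j(t_h)\to y\quad\Longrightarrow\quad z_j(t_h)\to c .$$

*Proof.* Put $p=Y-y$, so that $\mathcal Tp=0$ and $Dp=m$. We have the identities
$$D_t(p^2)=2pD_tp+k(D_tp)^2,\qquad D(p^2)=2pDp-h(Dp)^2 .$$
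With Lemma 2 they give
$$\mathcal T(p^2)\ge-h\,a\,m^2\ge-\kappa h,\qquad \kappa=LM^2/\delta^2 .$$
Thus $\mathcal T(p^2+\kappa ht)\ge0$, while $\mathcal T|z-c|\le0$ by Lemma 1.

Let $\varepsilon>0$. By hypothesis there is $\eta>0$ such that $|z_j(0)-c|\le\varepsilon$ whenever $h<\eta$ and $|p_j(0)|<\eta$. Put $K=\eta^{-2}\sup_{h,j}|z_j(0)-c|$. For $h<\eta$, the inequality
$$|z_j(t)-c|\le\varepsilon+K\big(p_j(t)^2+\kappa ht\big)\qquad\text{for all } j$$
holds at $t=0$. By Lemma 1 it holds at all times. So $p_j(t_h)\to0$ implies $\limsup|z_j(t_h)-c|\le\varepsilon$. ∎

## 4. Proof of the theorem

### Step 1. The candidate limit

We use the substitution rule: if $0\le g\in L^1$ and $G(x)=\int_{-\infty}^xg$, then
$$\int_{-\infty}^x\beta(G)\,g=\int_0^{G(x)}\beta\qquad\text{for every bounded Borel function }\beta. \tag{6}$$

Let $R(x,t)=\int_{-\infty}^x\rho(\cdot,t)$ and $R_0=R(\cdot,0)$. From the set $\{u_0\ne0\}$ remove the countably many maximal closed intervals of positive length on which $R_0$ is constant. In case (C), also remove the discontinuity points of $u_0$. Only a null set has been removed. Call the remaining set $E$.

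For $\xi\in E$, the monotone function $R_0$ takes the value $R_0(\xi)$ only at $\xi$. We may therefore define
$$W(R_0(\xi))=\frac{u_0(\xi)}{|u_0(\xi)|}\qquad(\xi\in E).$$
Off $R_0(E)$, let $W$ be a fixed unit vector. The set $R_0(E)$ and the function $W$ are Borel, because the generalized inverse of $R_0$ is monotone.

Thus $|W|=1$ everywhere, and $u_0=|u_0|\,W(R_0)$ a.e. Put $\Gamma(y)=\int_0^yW$. By (6),
$$\int_{-\infty}^xu_0=\Gamma(R_0(x)). \tag{7}$$
Since $r_h(0)\to|u_0|$ in $L^1$, we also have
$$\sup_j|Y_j(0)-R_0(x_{j+1/2})|\to0 . \tag{8}$$

Define $\bar u=\rho\,W(R)$. We claim that
$$u_h(t_h)\to\bar u(t)\ \text{ in }L^1(\mathbb R)\qquad\text{whenever }h\to0\text{ and }t_h\to t. \tag{9}$$
In Steps 2 and 3, grid functions are evaluated at time $t_h$ unless marked otherwise, and $\rho$, $R$, $\bar u$ at time $t$. By (4), $r_h\to\rho$ in $L^1$.

### Step 2. Proof of (9) for (A) and (B)

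By Lemma 2, along a subsequence $m_h\rightharpoonup\mu\ge0$ and $u_h\rightharpoonup v$ weak-$*$ in $L^\infty$. Both sequences are dominated by a constant multiple of $r_h$, which converges in $L^1$. Their tails are therefore uniformly small, and we may test against any bounded measurable function. In particular, conservation of $\int m_h$ gives $\int\mu=\ell$, and for every $x$,
$$Y_h(x)\to G(x):=\int_{-\infty}^x\mu,\qquad U_h(x)\to\int_{-\infty}^xv .$$

By (7), $U_j(0)=\Gamma(R_0(x_{j+1/2}))$. By (8) and the continuity of $\Gamma$, Lemma 3 applies to $z=U$ for every $y$, with $c=\Gamma(y)$. It gives
$$\int_{-\infty}^xv=\Gamma(G(x))\qquad\text{for all }x.$$
By (6), this means that $v=\mu\omega$, where $\omega=W(G)$ is a unit vector field. Consequently
$$\int(r_h-u_h\cdot\omega)\to\ell-\int\mu=0 .$$

Since $|u_h|\le r_h$, we have $|u_h-r_h\omega|^2\le2r_h(r_h-u_h\cdot\omega)$. By the Cauchy–Schwarz inequality,
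$$\|u_h-r_h\omega\|_1^2\le2\|r_h\|_1\int(r_h-u_h\cdot\omega)\to0 .$$
So $u_h\to\rho\omega$ in $L^1$. Comparing this with the weak limit $\mu\omega$ gives $\mu=\rho$. Hence $G=R$ and $\rho\omega=\bar u$. The limit does not depend on the subsequence, so (9) follows.

### Step 3. Proof of (9) for (C)

Here $m=r$, so $Y_h(x)\to R(x)$ for every $x$.

Let $y=R_0(\xi)$ with $\xi\in E$, and suppose that $Y_j(0)\to y$. By (8), $R_0(x_{j+1/2})\to R_0(\xi)$, which forces $x_{j+1/2}\to\xi$. Since $u_0$ is continuous and nonzero at $\xi$, we get $w_j(0)\to W(y)$. Lemma 3 with $z=w$ now gives
$$w_h(x)\to W(R(x))\qquad\text{whenever }R(x)\in R_0(E).$$

These points $x$ carry all the mass of $\rho$. Indeed, applying (6) twice with $\beta=\mathbf 1_{R_0(E)}$,
$$\int\beta(R)\,\rho=\int_0^\ell\beta=\int\beta(R_0)\,|u_0|=\ell .$$
Since $|w_h|\le1$, dominated convergence gives
$$\|r_hw_h-\bar u\|_1\le\|r_h-\rho\|_1+\int\rho\,|w_h-W(R)|\to0 .$$

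### Step 4. Uniformity in time, and the equation

Given $s_i\to t$, use (9) with constant times to choose $h_i\to0$ such that $\|u_{h_i}(s_i)-\bar u(s_i)\|_1\to0$. Then (9) gives $\bar u(s_i)\to\bar u(t)$, so $\bar u\in C([0,\infty);L^1)$. Hence $\|u_h(t_h)-\bar u(t_h)\|_1\to0$ for every convergent sequence $t_h$. This is uniform convergence on bounded time intervals.

Scheme (B) needs no extra hypothesis, so it always converges to $\bar u$. Multiply (B) by a test function, sum by parts, and let $h\to0$. Since $u_h$ and $r_h$ are bounded and converge strongly, $\bar u$ is a weak solution of $\bar u_t+(\phi(\rho)\bar u)_x=0$ with data $u_0$. By definition $|\bar u|=\rho$. So $\bar u$ is an entropy solution, and the theorem is proved for $u_0\in L^1$.

### Step 5. Non-integrable data

Now $\lambda>0$. For $h\le1$, the values of $u_h$ on $[-N,N]\times[0,T]$ depend only on the values of $u_0$ on $[-N-T/\lambda-1,\,N+1]$. Setting $u_0=0$ outside this interval makes it integrable and preserves all the hypotheses.

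So on each such rectangle $u_h$ converges, in $L^1(-N,N)$ uniformly in $t$, to the restriction of an entropy solution whose data equal $u_0$ on $[-N,N]$. The weak formulation and Kružkov's inequalities involve only compactly supported test functions. The limit is therefore an entropy solution of (1). ∎

## 5. Two remarks

**The cone condition in (A) cannot simply be omitted.** Take $n=1$, $\phi(r)=r^2$, $u_0=-\operatorname{sgn}x$ and $0<\lambda\le1/3$. The entropy solution of (1) has modulus $1$. But (A) is now a monotone scheme for the scalar law $u_t+(u^3)_x=0$. By [3] it converges to the Kružkov solution of that law, which equals $-\sqrt{x/(3t)}$ for $3/4<x/t<3$. This kind of failure is well known; compare [6].

**No consistency estimate is needed for (C).** The product $rw$ satisfies
$$D_t(rw)+D(f(r)w)=h\,(\lambda\phi(r)-1)\,Df(r)\,Dw .$$
Variation bounds alone show only that the right side is bounded in $L^1$. In the arXiv version of [9] this term is written with an extra factor $\Delta t$, which is what makes it vanish there. Step 3 never estimates this term, so it also closes that gap.

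## Appendix. The two standard facts

**Proof of (4)** (following [3]). Let $r$ and $s$ be two solutions of the scalar scheme. Write $f(r)-f(s)=c\,(r-s)$ with $c\in[0,L]$. Part 2 of Lemma 1 gives
$$D_t|r-s|+D|f(r)-f(s)|\le0. \tag{10}$$
Summing over $j$ shows that the scheme is an $L^1$ contraction. So is the solution map of (2). It therefore suffices to treat initial data in $C_c^1$ with values in $[0,M]$, discretized by cell averages.

Contraction applied to $r_j$ and $r_{j-1}$ bounds the variation of $r_h(t)$. The scheme then gives $\|r_h(t)-r_h(t')\|_1\le C(|t-t'|+h)$. By the theorems of Helly and Arzelà–Ascoli, a subsequence converges in $L^1_{\rm loc}$, uniformly on $[0,T]$.

Taking $s$ constant in (10) and passing to the limit gives Kružkov's inequalities. So the limit is $\rho$, and the whole family converges. Finally, $r_h$ and $\rho$ are nonnegative with the same integral, and $\rho$ has bounded support for $t\le T$. Hence the convergence holds in $L^1(\mathbb R)$. ∎

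**Uniqueness for (1)** (by the potential method; compare [2, 14]). Two entropy solutions have the same modulus $\rho$. Put $a=\phi(\rho)$. Their difference $z$ solves $z_t+(az)_x=0$ with zero data, and $|z|\le2\rho$.

The function $Z=-\int_0^taz\,ds$ satisfies $Z_t=-az$ and $Z_x=z$. So it is Lipschitz, it vanishes at $t=0$, and $Z_t+aZ_x=0$ a.e.

Use $|Z|^2\psi$, with $\psi\in C_c^\infty$, as a test function in $\rho_t+(a\rho)_x=0$. This shows that $\sigma=\rho|Z|^2$ solves $\sigma_t+(a\sigma)_x=0$ with zero data. Since $\sigma$ is nonnegative and bounded for bounded $t$,
$$\frac{d}{dt}\int\sigma e^{-|x|}\,dx\le L\int\sigma e^{-|x|}\,dx,$$
and so $\sigma=0$. As $|z|\le2\rho$, it follows that $\partial_t|Z|^2=-2a\,Z\cdot z=0$ a.e. Hence $Z=0$ and $z=0$. ∎
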